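\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\e}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\TT}{\mathcal T}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\Sim}{\mathcal S}
\newcommand{\NN}{\mathcal N}
\newcommand{\II}{\mathcal I}

\begin{document}

\title[Fluctuations of the diameter]{Fluctuations of the diameter of a random graph with given degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small {\bf Abstract:} We consider a uniformly random simple graph with a prescribed
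supercritical, non-regular degree sequence whose $(2+\eta)$-th moment is bounded, and we
find the asymptotic distribution of its diameter. If the minimal degree is one or two, the
diameter has non-degenerate fluctuations of finite order, which we describe by a Poisson
process. If the minimal degree is at least three, the diameter is concentrated on at most two
explicit values, and we determine their probabilities. The two regimes correspond to the
Schr\"oder and B\"ottcher cases for small values of the martingale limit of a Galton--Watson
process.}
\end{quote}

\medskip
{\small {\bf AMS Subject Classification:} Primary 05C80. Secondary 60J80, 60F10, 05C12.}

\section{Introduction and main results}

\subsection{Small values of the martingale limit}

Let $(Z_i:i\ge0)$ be a Galton--Watson process with $Z_0=1$, non-degenerate offspring
probabilities $(p_j)$, generating function $f$, mean $a>1$ and extinction probability $q$.
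Under a mild moment condition the limit $W=\lim Z_i/a^i$ is positive on survival and has a
density on $(0,\infty)$, see~\cite{AN}. Its Laplace transform $\phi(z)=\E e^{-zW}$ is tied to
the iterates $f_i$ of $f$ by the Poincar\'e equation
\begin{equation}\label{poinc}
\phi(a^iz)=f_i(\phi(z)).
\end{equation}

The left tail of $W$ depends on the smallest possible number $\mu$ of children. In the
\emph{Schr\"oder case} $\mu\le1$ we have $\rho=f'(q)>0$ and
\[
\P\{0<W\le x\}\asymp x^{\tau},\qquad \tau=\frac{\log(1/\rho)}{\log a},
\]
see~\cite{Du,BB}. In the \emph{B\"ottcher case} $\mu\ge2$ we have
\[
-\log\P\{W\le x\}\asymp x^{-\beta/(1-\beta)},\qquad \beta=\frac{\log\mu}{\log a}.
\]
Biggins and Bingham~\cite{BB} found the logarithmic asymptotics, which involve a periodic
function, and Fleischmann and Wachtel~\cite{FW} found the exact ones.

The papers~\cite{BGMS} and~\cite{Si} ask how long a tree conditioned on a small value of $W$
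postpones its first non-minimal branching. This time is concentrated on two values in the
B\"ottcher case and has exponential tails in the Schr\"oder case. The method of
Sidorova~\cite{Si}, which builds on~\cite{FW}, is to iterate~\eqref{poinc} inside an inversion
integral and evaluate the integral at a saddle point. It gives probabilities up to a factor
$1+o(1)$, which is the precision needed to see fluctuations of finite order. We apply this
approach to an extremal problem for random graphs.

\subsection{Random graphs with given degrees}

For each $n$, let $d_1,\dots,d_n$ be positive integers with even sum $\ell$, and let $n_j$ of
them be equal to $j$. Let $G$ be a uniformly random simple graph with these degrees, and let
$\diam G$ be the largest finite distance in $G$. Denote by $D$ the degree of a uniformly chosen
vertex, and put
\[
p_j=(j+1)n_{j+1}/\ell,\qquad j\ge0 .
\]
From now on $f,a,q,\rho,\mu,W$ refer to this offspring law, so they may depend on $n$. We
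assume that for a fixed integer $\delta\ge1$ and a fixed $\eta\in(0,1]$,
\begin{equation}\label{H}
\min_i d_i=\delta,\qquad \eta n\le n_\delta\le(1-\eta)n,\qquad
\sum_i d_i^{2+\eta}\le n/\eta,\qquad a\ge1+\eta .
\end{equation}
This allows, for example, power laws with any exponent larger than three. Note that
$\mu=\delta-1$.

The neighbourhood of a typical vertex resembles a tree whose root has $D$ children and whose
other individuals reproduce according to $(p_j)$. Its martingale limit is
$V=W_1+\dots+W_D$, where $D,W_1,W_2,\dots$ are independent and the $W_i$ are copies of $W$.
Denote
\begin{equation}\label{R}
R(E,w)=\Big\lceil\log_a\frac{(a-1)\ell E}{w}\Big\rceil .
\end{equation}
Van der Hofstad, Hooghiemstra and Van Mieghem~\cite{HHM} showed, for i.i.d.\ degrees, that the
distance between two typical vertices behaves like $R(E,VV')$, where $E$ is a standard
exponential variable and $V'$ is a copy of $V$. Large distances should therefore come from
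small values of $V$.

For random $d$-regular graphs, Bollob\'as and Fernandez de la Vega~\cite{BF} located the
diameter within a bounded distance of $\log_{d-1}(n\log n)$. As reported in~\cite{RW},
Sanwalani and Wormald sharpened this to two-point concentration and found the probabilities of
the two values. For the Erd\H os--R\'enyi graph with constant mean degree larger than one,
Riordan and Wormald~\cite{RW} found the diameter up to a tight error and indicated how to get
the law of this error. For general degree sequences, Fernholz and Ramachandran~\cite{FR}
determined the constant $c$ in $\diam G=(c+o(1))\log n$. Degrees with infinite variance are
studied in~\cite{CGH}, and bounds for very general sequences are given in~\cite{ARY}.

These results leave two questions open under~\eqref{H}. What is the distribution of $\diam G$,
and when is it concentrated on a bounded number of values?

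\subsection{Main results}

We answer both questions. We write $d_{\rm TV}$ for the total variation distance, and whp for
``with probability tending to one''. In the B\"ottcher case, the diameter behaves as if all
vertices had independent weights and all pairs had independent exponential variables.

\begin{theorem}\label{main1}
Let $\delta\ge3$. Let $V_1,\dots,V_n$ be copies of $V$ and let $E_{ij}$ be standard
exponential variables, all independent. Then
\[
d_{\rm TV}\Big(\diam G,\ \max_{i<j}R(E_{ij},V_iV_j)\Big)\to0 .
\]
\end{theorem}

To evaluate this maximum, define
\[
\psi(t)=\lim_{N\to\infty}\mu^{-N}\log\phi(a^Nt),\qquad
I(x)=\sup_{t>0}\{-\delta\psi(t)-tx\}.
\]
We will see that $I$ is a decreasing bijection of $(0,\infty)$. Denote its inverse by $X$, and
put
\[
\Theta(y)=\max_{0<y_1,y_2\le y}\frac{2y-y_1-y_2}{X(y_1)X(y_2)},\qquad
\gamma_n=\log_a\big((a-1)\,\ell\,\Theta(\log n)\big).
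\]

\begin{theorem}\label{main2}
Let $\delta\ge3$. There is a constant $K$ such that, with $\e_n=K\log\log n/\log n$, whp
\[
\lceil\gamma_n-\e_n\rceil\le\diam G\le\lceil\gamma_n+\e_n\rceil .
\]
Moreover,
\[
\gamma_n=\frac{\log n}{\log a}+\Big[\frac2{\log\mu}-\frac1{\log a}\Big]\log\log n
+M(\log_\mu\log n),
\]
where $M$ has period one, depends only on the law of $D$, and is bounded uniformly in $n$.
\end{theorem}

\begin{remark}
Thus $\diam G=\lceil\gamma_n\rceil$ whp, unless $\gamma_n$ is within $\e_n$ of an integer. In
that case Theorem~\ref{main1} gives the probabilities of the two candidates up to $o(1)$.
\end{remark}

\begin{remark}
In the definition of $\Theta$, the terms $y_1,y_2$ are the costs of two slowly growing
neighbourhoods, and the numerator is the cost of keeping them apart. The constraint $y_i\le y$
says that each neighbourhood must actually occur in the graph. A first moment count of distant
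pairs would ignore it.
\end{remark}

In the Schr\"oder case $\delta\in\{1,2\}$, small weights come in clusters that lie along long
paths. Define a measure on $(0,\infty)$ by
\[
\nu(\cdot)=\P\{W\in\cdot\,,\ \text{at least two children of the ancestor have infinite
progeny}\}.
\]
Put $\kappa=\lim_{j}\rho^{-j}(f_{j+1}(0)-f_j(0))$ if $\delta=1$, and $\kappa=\rho/2$ if
$\delta=2$.

A \emph{thread} of length $j\ge0$ is the path $0,1,\dots,j$ with a \emph{port} at $0$ and, if
$\delta=2$, a second port at $j$. Each port carries a positive weight. Take a Poisson process of
threads in which the length and the weights have intensity
$\ell\kappa\rho^j\,\nu^{\otimes\delta}$. Join any two ports on different threads, with weights
$w$ and $w'$, by a link of length $R(E,ww')$, using independent standard exponential variables
$E$. The distance between two points on different threads is the length of the shortest route
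that uses exactly one link. Let $\Delta_n$ be the largest such distance.

\begin{theorem}\label{main3}
Let $\delta\in\{1,2\}$. Then $d_{\rm TV}(\diam G,\Delta_n)\to0$. With
\[
k_0=\Big\lfloor\frac{\log n}{\log a}+\frac2\delta\,\frac{\log n}{\log(1/\rho)}\Big\rfloor,
\]
the sequence $\diam G-k_0$ is tight, and $\liminf_n\P\{\diam G>k_0+x\}>0$ for every $x$. In
particular, $\diam G$ is not concentrated on a bounded number of values.
\end{theorem}

\begin{remark}
The diameter is therefore concentrated on boundedly many values if and only if $\delta\ge3$,
and then two values suffice. This is the dichotomy found in~\cite{BGMS,Si} for the first
branching time. For $\delta=1$, the limit has the shape suggested by the results of~\cite{RW} on
Erd\H os--R\'enyi graphs.
\end{remark}

\begin{remark}
We do not treat sequences in which the proportion $n_\delta/n$ tends to zero or one, nor
degrees with infinite variance.
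\end{remark}

\subsection{Ideas of the proofs}

As in~\cite{RW}, we follow a neighbourhood through an early random phase and a phase of regular
growth, until it meets another neighbourhood. In the B\"ottcher case a given pair stays apart
with polynomially small probability, and we need this probability up to a factor $1+o(1)$. We
obtain the upper bound from a trimmed exploration and the lower bound from the Lov\'asz local
lemma for matchings, due to Lu and Sz\'ekely~\cite{LS}.

The scheme of~\cite{FW,Si} then gives the exact left tail of $V$, uniformly in $n$. It shows
that $\P\{V\le x\}$ changes by a constant factor when $x$ changes by a factor
$1+\text{const}/\log n$. This is also the scale on which the probability of staying apart
changes. The agreement of the two scales controls the moments of the number of distant pairs,
even if one extreme vertex belongs to several of them. The same saddle point shows that extreme
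vertices do not cluster. In the Schr\"oder case they do cluster, and a bound on the first
branching time confines them to threads.

Section~\ref{s_not} fixes notation, and Section~\ref{s_path} estimates the probability that
large sets stay apart. Theorem~\ref{main3} is proved in Section~\ref{s_sch}. The left tail of
$V$ in the B\"ottcher case is found in Section~\ref{s_tail} and applied to neighbourhoods in
Section~\ref{s_thin}. Theorems~\ref{main1} and~\ref{main2} follow in Section~\ref{s_pro}.

\section{Notation and preliminaries}\label{s_not}

Throughout,
\[
L=\log n,\qquad b=5/\eta,\qquad B=2b+14,\qquad s_k=\frac{a^k}{(a-1)\ell}.
\]
Thus $R(E,w)>k$ if and only if $E>s_kw$. The letters $c,C$ denote positive constants that do
not depend on $n$.

We use the von Bahr--Esseen inequality~\cite{vBE}:
$\E|\sum Y_i|^{1+\eta}\le2\sum\E|Y_i|^{1+\eta}$ for independent centred variables. Applied to
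the increments of $W^{(i)}=Z_i/a^i$, it gives
\begin{equation}\label{lp}
\E|W-W^{(i)}|^{1+\eta}\le Ca^{-i\eta}.
\end{equation}
By~\eqref{H}, our offspring laws lie in a weakly compact set of non-degenerate supercritical
laws. On this set $a$, $q$, $\rho$ and, by~\eqref{lp}, the law of $W$ are continuous. This makes
bounds such as $\phi(1)\le1-c$ uniform in $n$.

We realise $G$ through the configuration model. Vertex $i$ carries $d_i$ half-edges, and all
half-edges are paired by a uniform perfect matching. Let $\Sim$ be the event that the resulting
multigraph is simple. Under $\Q=\P(\cdot\,|\,\Sim)$ it has the law of $G$. By~\cite{Ja},
whenever $\ell\to\infty$, $\sum d_i^2=O(\ell)$ and $\max d_i=o(\sqrt\ell)$,
\begin{equation}\label{simple}
\P(\Sim)=e^{-a/2-a^2/4}+o(1).
\end{equation}
This applies here, as $\max d_i\le Cn^{1/(2+\eta)}$. In particular, $\Q\le C\P$.

Given a partial matching, a vertex is \emph{touched} if it is a chosen root or carries a paired
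half-edge. The unpaired half-edges of touched vertices are \emph{open}. A \emph{fresh path} of
length $l$ consists of $l$ further pairs leading from one open half-edge to another through
$l-1$ distinct untouched vertices. An \emph{exploration} pairs open half-edges one at a time in
breadth-first order. A step is a \emph{collision} if the partner belongs to a touched vertex.

Define a labelled tree $\TT$ as follows. The root is a uniform vertex, and its half-edges form
generation one. Each half-edge in the tree independently chooses a uniform half-edge of the
graph. The vertex so chosen is its label, and the other half-edges of that vertex are its
children. We say that the half-edges of generation $t+1$ have \emph{depth} $t$, and denote
their number by $\ZZ_t$, so that $V=\lim a^{-t}\ZZ_t$. An individual \emph{survives} if it has
infinite progeny.

Conditionally on any $L^{O(1)}$ pairs, a compatible set $\pi$ of $L^{O(1)}$ further pairs occurs
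with probability $(1+L^{O(1)}/n)\ell^{-|\pi|}$. The factor $\ell^{-|\pi|}$ is the probability of
making the same choices in $\TT$. This gives the following counting principle.

\medskip
\noindent{\bf (P)} \emph{For fixed $j$, the expected number of $j$-tuples of vertex-disjoint
rooted trees with $L^{O(1)}$ edges and a prescribed property is $(1+o(1))n^j$ times the
corresponding expectation for $j$ independent copies of $\TT$, restricted to trees with no
repeated label. For trees rooted at half-edges, $n$ is replaced by $\ell$.}
\medskip

For upper bounds we drop the restriction. For lower bounds, call a degree $d$ \emph{rare} if
$n_d\le\sqrt n$. Given the degrees, the labels are independent and uniform in their degree
classes. Hence trees of size $L^{O(1)}$ without rare degrees repeat a label with probability
$o(1)$.

\section{Short paths between large sets}\label{s_path}

Let $\pi$ be a partial matching with $L^{O(1)}$ pairs and touched vertices, and let $\P_\pi$
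denote conditioning on $\pi$. Fix $m$, and let $A_1,\dots,A_m$ be disjoint sets of open
half-edges with $L^B\le|A_i|\le L^{O(1)}$. Let $H$ be a graph on $\{1,\dots,m\}$ whose edges
carry integers $1\le k_{ij}\le\log_an$, and put
\[
\lambda=\sum_{ij\in H}s_{k_{ij}}|A_i||A_j| .
\]
Let $\NN$ be the event that, for every $ij\in H$, no fresh path of length at most $k_{ij}$ joins
$A_i$ to $A_j$.

\begin{lemma}\label{upper}
$\P_\pi(\NN\cap\Sim)\le(1+o(1))\,\P(\Sim)\,e^{-(1-L^{-2})\lambda}+e^{-L^2}$.
\end{lemma}

\begin{proof}
Put $z_i(0)=|A_i|$, $z_i(t+1)=\lceil(a-L^{-4})z_i(t)\rceil$ and $z(t)=\min_iz_i(t)$. For
$t\le\frac12\log_an+1$,
\[
(1-CL^{-3})|A_i|a^t\le z_i(t)\le|A_i|a^t\le n^{1/2+o(1)} .
\]

We grow sets $A_i(t)$ of $z_i(t)$ half-edges, starting from $A_i(0)=A_i$. In round
$t=0,\dots,\lfloor\frac12\log_an\rfloor$, for $i=1,\dots,m$ in turn, we pair
$\lceil(1-L^{-5})z_i(t)\rceil$ unpaired elements of $A_i(t)$, one at a time. If the partner
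belongs to a so far untouched vertex of degree at most $L^b$, the step \emph{yields} the other
half-edges of that vertex. The first $z_i(t+1)$ half-edges yielded form $A_i(t+1)$.

A step is a \emph{clash} if the partner lies in some $A_j$ or was yielded earlier. We abort if
too few half-edges are yielded, or if round $t$ has more than $\sqrt{z(t)}$ clashes. Until we
abort, $A_i(t)$ loses at most $2\sqrt{z(t)}\le\frac12L^{-5}z_i(t)$ elements to clashes by the
end of round $t$. So all prescribed steps can be carried out.

Each step is a clash with conditional probability at most $n^{-1/3}$, and round $t$ has at most
$L^{O(1)}z(t)$ steps. Hence there are too many clashes in this round with probability at most
\[
\big(L^{O(1)}z(t)^{1/2}n^{-1/3}\big)^{\sqrt{z(t)}}\le e^{-L^3}.
\]
The yield of a step lies in $[0,L^b]$. Its conditional mean is at least $a-CL^{-5}$, because
$\sum_{d_v>L^b}d_v^2\le CnL^{-b\eta}$ and only $n^{1/2+o(1)}$ vertices are touched. By Azuma's
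inequality, the total yield is too small with probability at most
$\exp\{-cL^{-8-2b}z_i(t)\}\le e^{-L^3}$. Altogether we abort with probability at most
$e^{-L^2}$.

Let $ij\in H$ with $i<j$. On $\NN$, the steps of $i$ in round $t$ avoid $A_j(t)$ whenever
$2t+1\le k_{ij}$. The steps of $j$ in round $t$ avoid $A_i(t+1)$ whenever $2t+2\le k_{ij}$. A
step hits a target $A_j(t')$ with conditional probability at least $(1-L^{-5})z_j(t')/\ell$, and
different targets are disjoint. Summed over all steps and targets, these deterministic lower
bounds give at least
\[
(1-CL^{-3})\sum_{ij\in H}\sum_{l=1}^{k_{ij}}\frac{|A_i||A_j|a^{l-1}}{\ell}
\ge(1-L^{-2})\lambda-o(1).
\]
So we finish without aborting and without a hit with probability at most
$e^{-(1-L^{-2})\lambda+o(1)}$.

Finally, $\Sim$ requires the configuration on the remaining half-edges to be simple. The degrees
have changed at $n^{1/2+o(1)}$ vertices, so by~\eqref{H} and H\"older's inequality $a$ has
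changed by $o(1)$. By~\eqref{simple}, this last requirement has conditional probability
$\P(\Sim)+o(1)$.
\end{proof}

Let $\NN'$ be the event that there is no fresh path of length at most $\frac23\log_an$.

\begin{lemma}\label{lower}
Suppose in addition that $\pi$ is a forest, that the touched vertices have total degree
$L^{O(1)}$, and that $\lambda=O(L)$. Then
\[
\P_\pi(\NN\cap\NN'\cap\Sim)\ge(1-o(1))\,\P(\Sim)\,e^{-\lambda}.
\]
\end{lemma}

\begin{proof}
Two partial matchings \emph{conflict} if their union is not a matching. We use the following
form of the local lemma, see~\cite{ES} and~\cite[Lemma 1 and Theorem 3]{LS}. Consider a family
of partial matchings $Q$, and let $P_Q$ be the probability that a uniform perfect matching
contains $Q$. Suppose that numbers $x_Q\in[0,1)$ satisfy $P_Q\le x_Q\prod(1-x_{Q'})$, where the
product is over all $Q'$ in the family that conflict with $Q$. Then no member of the family
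occurs with probability at least $\prod_Q(1-x_Q)$.

Our family consists of the paths forbidden by $\NN$ and $\NN'$, together with all loops and
double edges on untouched vertices. If none of these occurs, then $\Sim$ holds, since a loop or
a double edge at a touched vertex would give a fresh path of length one or two.

There are at most $(a\ell)^{l-1}$ potential fresh paths of length $l$ between two given open
half-edges. At most $2ld_v(a\ell)^{l-2}$ of them use a given half-edge of an untouched vertex
$v$. The first count gives
\[
\sum_QP_Q\le\lambda+a/2+a^2/4+o(1).
\]
It also shows that the members containing a given open half-edge have total probability at most
$CL^{1-B}$. By the second count, those containing any other given half-edge have total
probability at most $L^{O(1)}\max d_v/n$; the same bound holds for loops and double edges.

Each $Q$ contains at most two open half-edges and $O(L)$ others. So the members conflicting with
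$Q$ have total probability at most $L^{-4}$, and we may take $x_Q=(1+L^{-2})P_Q$. The claim now
follows from~\eqref{simple}.
\end{proof}

\section{Fluctuations in the Schr\"oder case}\label{s_sch}

In this section $\delta\in\{1,2\}$. The first lemma contains, uniformly in $n$, a bound on early
branching of the kind proved in~\cite{BGMS,Si}.

\begin{lemma}\label{schr}
For all $y>0$ and $j\ge0$:

(a) $\P\{0<V\le y\}\le Cy^{\delta\tau}$;

(b) $\P\{V\le y,\text{ more than $\delta$ half-edges of depth $j$ survive}\}
\le Cy^{(\delta+1)\tau}\rho^{-j}$.

\noindent If $\delta=1$, then $\kappa\asymp1$ and
$h_j:=f_{j+1}(0)-f_j(0)=\kappa\rho^j(1+O(\rho^j))$.
\end{lemma}

\begin{proof}
On $[0,\phi(1)]$ the iterates of $f$ approach $q$ at a uniform geometric rate, and
$f(u)-q=\rho(u-q)(1+O(|u-q|))$. Starting the iteration at $0$ gives the last statement. Starting
it at $\phi(1)$ and using~\eqref{poinc} gives
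\[
\E\big[e^{-a^iW};W>0\big]=f_i(\phi(1))-q\le C\rho^i .
\]
Hence $\P\{0<W\le y\}\le Cy^\tau$.

Given which children survive, their martingale limits are independent copies of $W$ conditioned
to be positive. This proves (a) and the bound $\nu((0,y])\le Cy^{2\tau}$.

Let $J$ be the first generation of $(Z_i)$ in which someone has two surviving children. As
$\rho=\sum_jjp_jq^{j-1}$, we have
\begin{equation}\label{J}
\P\{J=j,\ W\le y\}=\rho^j\nu((0,a^jy])\le Cy^{2\tau}\rho^{-j}.
\end{equation}
On the event in (b), either more than $\delta$ children of the root survive, or exactly $\delta$
survive and one of them has $J\le j$. Summing~\eqref{J} gives (b).
\end{proof}

Fix an integer $x$ and put $k=k_0+x$. For an integer $K$, put
$m=\lfloor\log_{1/\rho}n\rfloor-K$. We define the \emph{long threads} of the graph as follows.
\begin{itemize}
\item If $\delta=2$, a long thread is a maximal path of vertices of degree two with between $m$
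and $m+\log L$ edges. Its \emph{body} is the path itself, and its ports are the two half-edges
leaving it.
\item If $\delta=1$, take a half-edge $e$ of a bridge. Suppose that the side containing $e$ is a
tree with at most $L^{B+2}$ vertices and with height exactly $m$, measured from the vertex of
$e$. This tree is the body, $e$ is the port, and the thread is the path from $e$ to a chosen
deepest vertex, its \emph{tip}.
\end{itemize}
Let $\mathcal F_K$ be the event that two distinct long threads contain vertices at a finite
distance greater than $k$.

\begin{lemma}\label{reduce}
We have $\lim_{K\to\infty}\limsup_n\Q(\{\diam G>k\}\setminus\mathcal F_K)=0$. Further,
$\limsup_n\Q\{\diam G>k\}\to0$ as $x\to\infty$.
\end{lemma}

\begin{proof}
Put $z=\lceil L^B\rceil$ and $t_0=\lceil\log_az+\frac1\delta\log_{1/\rho}n\rceil$. Explore from
a vertex $u$ until the number of open half-edges is zero or exceeds $z$. Let $t_u$ be the largest
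depth reached.

Suppose that $0<\ZZ_t\le z$ in $\TT$, and prescribe up to three half-edges of depth $t$. By
Markov's inequality, with conditional probability at least $c$ they all survive and
$V\le Cza^{-t}$. Lemma~\ref{schr} therefore gives
\begin{equation}\label{slow}
\P\{0<\ZZ_{t_0-y}\le z\}\le Cn^{-1}\rho^{-\delta y}.
\end{equation}

Before depth $2t_0$ an exploration makes $L^{O(1)}$ steps, each of which is a collision with
probability at most $L^{O(1)}/n$. So whp no exploration has two collisions. Suppose it has one,
and $t_u>t_0/2$. Then one half of the range of depths $[0,t_0/2]$ is free of collisions, and in
this half some half-edge has between $1$ and $z$ descendants after $t_0/4-O(1)$ generations. As
in~\eqref{slow}, this has conditional probability at most $n^{-c}$. The combination thus has
probability $L^{O(1)}n^{-1-c}$ per vertex. Hence whp no exploration with $t_u>t_0/2$ has a
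collision before depth $2t_0$.

Given $\e>0$, by (P) and~\eqref{slow} we can choose $K_1$ so that $t_u\le t_0+K_1$ for all $u$
with probability at least $1-\e$. Work on this event, and let $k<d(u,v)<\infty$. Since
$k-2t_0\to\infty$, the explorations of $u$ and $v$ are disjoint, and both end with more than $z$
open half-edges. There is no fresh path of length at most $k-t_u-t_v$ between them. Write
$t_u=t_0-y$ and $t_v=t_0-y'$. By Lemma~\ref{upper}, applied to $z$ open half-edges on each side
with the length capped at $\log_an$, this has conditional probability at most
\[
C\exp\{-ca^{x+y+y'}\}+n^{-3}.
\]
In particular, pairs with $\min(t_u,t_v)\le t_0/2$ are negligible. By~\eqref{slow}, the expected
number of the remaining pairs with given $y,y'\ge-K_1$ is at most
\begin{equation}\label{sum}
C\rho^{-\delta(y+y')}\exp\{-ca^{x+y+y'}\},
\end{equation}
up to an error whose sum is $o(1)$. The sum of~\eqref{sum} converges, and it tends to zero as
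$x\to\infty$. This proves the second claim. It also gives $t_1=t_0-K_2$, with $K_2$ constant,
such that with probability at least $1-2\e-o(1)$ every such pair has $t_u,t_v>t_1$.

Call a vertex with $t_u>t_1$ \emph{early} if its half-edges of depth $t_1$ descend from more than
$\delta$ half-edges of depth $\lceil m/\delta\rceil$. Arguing as for~\eqref{slow}, but with
Lemma~\ref{schr}(b), we see that the expected number of early vertices is at most
\[
Cn\,(za^{-t_1})^{(\delta+1)\tau}\rho^{-m/\delta}\le C(K_2)\,\rho^{K/\delta}.
\]
For large $K$ we may therefore assume that neither $u$ nor $v$ is early.

If $\delta=2$, then $u$ and $v$ lie on paths of vertices of degree two with at least $m$ edges.
Whp no such path has more than $m+\log L$ edges. As $m+\log L<k$, the vertices $u$ and $v$ lie on
distinct long threads.

If $\delta=1$, all half-edges at depth $t_1$ from $u$ descend from a single half-edge $e$ of
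depth $m$. So $e$ belongs to a bridge, and its side is a tree that contains $u$, has height at
least $m$, and lies within distance $t_1$ of $u$. This tree has at most $L^{B+2}$ vertices and is
disjoint from the corresponding tree of $v$. It contains the body of a long thread whose tip is
as far from $e$ as possible. Replacing $u$ and $v$ by these tips does not decrease their
distance.
\end{proof}

Let $\Delta_{n,K}$ be defined like $\Delta_n$, using only threads of length at least $m$.

\begin{lemma}\label{pois}
For fixed $K$ and $x$, we have $\Q(\mathcal F_K)=\P\{\Delta_{n,K}>k\}+o(1)$.
\end{lemma}

\begin{proof}
From each port $e$ explore $r=\lceil(B+4)\log_aL\rceil$ generations outwards, and let $A_e$ be
the last one. Call a long thread \emph{good} if these explorations have no collision, contain at
most $L^{B+5}$ half-edges each, and satisfy $|A_e|\ge L^{B+3}$. Its ports receive the weights
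$a^{-r}|A_e|$.

By (P), the expected number of long threads is bounded. As in~\eqref{slow},
$\P\{0<Z_r<L^{B+3}\}=o(1)$. So whp each long thread is good, or has an outward exploration that
dies out. In the latter case its component has diameter at most $2(m+r)+1<k$, and $\delta=1$.
Hence only good threads matter.

Distinct good threads have disjoint bodies. For $\delta=1$ this holds because two bodies of equal
height cannot be nested, and because the far side of a good port is too large to lie in a body.
Reveal the bodies of a $j$-tuple first. The outward explorations then meet each other, or a body,
with probability $L^{O(1)}/n$. Such tuples thus have expected number $o(1)$.

Next we check that the restrictions in (P) are harmless. An outward exploration of admissible
size meets a rare degree with probability $L^{O(1)}n^{-1/2}$. For $\delta=1$, a Galton--Watson
tree conditioned to be finite has offspring law $\tilde p_i=p_iq^{i-1}$, with mean $\rho$ and
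bounded moments. Let $N_\Gamma$ count its individuals in generations at most $m$ whose number of
children lies in a set $\Gamma$, and let $\tilde Z_m$ be the size of generation $m$. The spine
decomposition gives
\[
\E[N_\Gamma;\ \text{height}=m]\le\E[N_\Gamma\tilde Z_m]
\le Cm\rho^m\sum_{i\in\Gamma}(i+1)\tilde p_i .
\]
Since $h_m\asymp\rho^m$, a tree conditioned to have height $m$ whp has at most $L^2$ vertices and
no rare degree.

By (P), \eqref{simple} and~\eqref{lp}, the factorial moment measures of the good threads are
therefore asymptotically those of a Poisson process. For $\delta=2$ its intensity is
$\frac12\ell\rho^{j+1}\nu^{\otimes2}$, $j\ge m$. For $\delta=1$ all threads have length $m$, and
the weights have intensity $\ell h_m\P\{W\in\cdot\,,W>0\}$. In this case, replace $(m,W)$ by
$(m+J,a^JW)$. By~\eqref{R} this preserves the distances between tips, and by~\eqref{J} it turns
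the intensity into $(1+o(1))\ell\kappa\rho^j\nu$, $j\ge m$.

Now condition on a tuple of good threads with disjoint explorations. For ports $e,e'$ on
different threads, let $F_{ee'}$ be the length of the shortest fresh path from $A_e$ to $A_{e'}$.
Lemmas~\ref{upper} and~\ref{lower} give the joint survival function of these variables up to
$o(1)$. They show that the $F_{ee'}+2r$ are asymptotically independent and distributed as the
links between ports with these weights, and that $\NN'$ holds whp.

On $\NN'$, two fresh paths have total length greater than $\frac43\log_an$, whereas whp every
link is shorter than this. So a geodesic between two of the threads uses exactly one fresh path,
and the distances are those of the model.

Finally, let $N$ be the number of good threads. For a set $S$ of them, let $\chi(S)$ indicate
that no two of its members have points at distance greater than $k$. We have shown that
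\[
\E\sum_{|S|=j}\chi(S)\binom{N-j}{i}
\]
differs by $o(1)$ from its value in the Poisson model, for all $i$ and $j$. The Bonferroni
inequalities transfer this to the probability that $N=j$ and all good threads together have
$\chi=1$. It remains to sum over $j$, using that $\E N$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
In the model, give a point the weight $\sum a^{-i}w$, where the sum is over the ports of its
thread, $w$ is the weight of the port and $i$ is its distance from the point. For $\delta=1$ we
consider only the far ends of the threads. Points with weights $v,v'$ on different threads are at
distance greater than $k$ with probability $e^{-s_kvv'}$.

By~\eqref{J}, the expected number of points with weight at most $y$ is at most
$Cny^{\delta\tau}$. For points on threads shorter than $m$ it is at most
$Cny^{(\delta+1)\tau}\rho^{-m/\delta}$. These are the bounds used in Lemma~\ref{reduce}, and the
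summation~\eqref{sum} gives
\[
\lim_{K\to\infty}\limsup_n\P\{\Delta_n>k\ge\Delta_{n,K}\}=0 .
\]
Together with Lemmas~\ref{reduce} and~\ref{pois}, this shows that for every fixed $x$
\[
\Q\{\diam G>k_0+x\}-\P\{\Delta_n>k_0+x\}\to0 .
\]

Lemma~\ref{reduce} gives tightness from above. For large $K$, with probability close to one the
model has two threads of length at least $m$. Their far ends (if $\delta=1$) or their midpoints
(if $\delta=2$) are at distance $k_0$ plus a tight error. This gives tightness from below, and
hence convergence in total variation. For any fixed negative $K$, two such threads still exist
with probability bounded away from zero. This proves the remaining claim.
\end{proof}

\section{Left tail of $V$ in the B\"ottcher case}\label{s_tail}

From now on $\delta\ge3$. Thus $\mu\ge2$, $a\ge\mu+c$ and $c\le\beta\le1-c$. Let $h$ be the
generating function of $D$, and let $\Phi(z)=h(\phi(z))=\E e^{-zV}$. For a fixed offspring law of
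finite variance, the analogue for $W$ of the results below is due to~\cite{BB,FW}. We need
uniformity in $n$, so we give the proofs.

\begin{lemma}\label{bott}
The limit $\psi$ exists and satisfies $\psi(at)=\mu\psi(t)$ and
\[
-\psi(t)\asymp-t\psi'(t)\asymp t^2\psi''(t)\asymp t^\beta .
\]
For some $\theta>0$ it is holomorphic and uniformly bounded on the rectangle
$\{u+iy:\frac12\le u\le2a,\ |y|\le\theta\}$. Uniformly on this rectangle and in $n$, as
$N\to\infty$,
\begin{equation}\label{bas}
\phi(a^Nz)=(1+o(1))\,p_\mu^{-1/(\mu-1)}\exp\{\mu^N\psi(z)\}.
\end{equation}
\end{lemma}

\begin{proof}
Write $f(s)=p_\mu s^\mu A(s)$. Then $|A(s)-1|\le|s|/p_\mu$ in the unit disc, and $A\ge1$ on
$[0,1]$. On the rectangle, $|\phi(a^jz)|\le\phi(\frac12)^{\mu^j}$ by~\eqref{poinc}. So
$A(\phi(a^jz))$ is close to one for all $j\ge j_0$, with $j_0$ constant. Since $|\phi'|\le1$, we
can choose $\theta$ so small that $\phi(z)$ and the finitely many remaining factors
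$A(\phi(a^jz))$ have real parts at least $c$. Put
\[
\psi(z)=\log\phi(z)+\frac{\log p_\mu}{\mu-1}+\sum_{j\ge0}\mu^{-j-1}\log A(\phi(a^jz)).
\]
Iterating $\phi(az)=p_\mu\phi(z)^\mu A(\phi(z))$ gives~\eqref{bas}. This identifies $\psi$ with
the limit in its definition, and the scaling relation follows.

By scaling, it suffices to prove the bounds for $u\in[1,a]$. The upper bounds follow from
Cauchy's estimates. From $f_N(s)\le s^{\mu^N}$ we get $\psi(u)\le\log\phi(u)\le-c$.

The second derivative of $u\mapsto\log\phi(a^Nu)$ is the variance of $W_1+\dots+W_{Z_N}$ under an
exponentially tilted law. Conditioning on $Z_N\ge\mu^N$ shows that it is at least
$\mu^N(\log\phi)''(u)$. Hence $\psi''(u)\ge(\log\phi)''(u)\ge c$. Finally, convexity gives
$\psi'(u)\le(\psi(au)-\psi(u))/((a-1)u)\le-c$.
\end{proof}

It follows that the supremum defining $I(x)$ is attained at the unique $t=t(x)$ with
$x=-\delta\psi'(t)$. Moreover,
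\begin{equation}\label{I}
I'(x)=-t,\qquad I(\mu x/a)=\mu I(x),\qquad
I(x)\asymp tx\asymp t^2\psi''(t)\asymp x^{-\beta/(1-\beta)}.
\end{equation}
For the last relation we used $I(x)=\delta\int_0^ty\psi''(y)\,dy$.

\begin{prop}\label{tail}
Let $\kappa_0=\P\{D=\delta\}\,p_\mu^{-\delta/(\mu-1)}$. As $x\downarrow0$, uniformly in $n$,
\[
\P\{V\le x\}\sim\frac{\kappa_0\,e^{-I(x)}}{t\sqrt{2\pi\delta\psi''(t)}},\qquad t=t(x).
\]
\end{prop}

\begin{proof}
Write $t=a^Nu$ with $u\in[1,a)$, so that $a^Nx=-\delta\mu^N\psi'(u)$. Inversion along the
vertical line through $t$ gives
\[
\P\{V\le x\}=\frac1{2\pi}\int_{-\infty}^\infty\frac{e^{a^Nx(u+iy)}}{u+iy}\,
\Phi\big(a^N(u+iy)\big)\,dy .
\]
For $|y|\le\theta$, by~\eqref{bas} the integrand equals
\[
(1+o(1))\,\frac{\kappa_0e^{-I(x)}}{u+iy}
\exp\Big\{-\delta\mu^N\big(\tfrac12\psi''(u)y^2+O(|y|^3)\big)\Big\}.
\]
After decreasing $\theta$ if necessary, Laplace's method gives the claimed expression, since
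$u^2\mu^N\psi''(u)=t^2\psi''(t)$.

It remains to bound the part with $|y|>\theta$. As $W$ has a density, compactness gives
$|\phi(z)|\le1-c$ for $0\le\operatorname{Re}z\le a$ and $1\le|\operatorname{Im}z|\le a$.
By~\eqref{poinc}, it follows that $|\phi(u+iy)|\le\exp\{-c|y|^\beta\}$ for $|y|\ge1$. Using
compactness again for bounded $y$, we get
\[
\sup_{|y|\ge\theta}|\phi(u+iy)|\le(1-c)\phi(u),\qquad\int|\phi(u+iy)|\,dy\le C.
\]
The power series $h\circ f_N$ has non-negative coefficients and starts at order $\delta\mu^N$.
Hence
\[
|\Phi(a^N(u+iy))|\le\Big(\frac{|\phi(u+iy)|}{\phi(u)}\Big)^{\delta\mu^N}\Phi(t).
\]
Since $e^{tx}\Phi(t)\asymp e^{-I(x)}$, this part is $O(e^{-I(x)-c\mu^N})$, which is negligible.
\end{proof}

Put $x_0=X(L)$. Then $n\P\{V\le x_0\}\asymp L^{-1/2}$. The logarithm of the prefactor in
Proposition~\ref{tail} is uniformly Lipschitz in $\log x$. So, uniformly for $x\le x'$ within
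constant factors of $x_0$, we have $n^{-C}\le\P\{V\le x\}\le n^{-c}$ and
\begin{equation}\label{reg}
cL\Big(\frac{x'}x-1\Big)-o(1)\le\log\frac{\P\{V\le x'\}}{\P\{V\le x\}}
\le CL\Big(\frac{x'}x-1\Big)+o(1).
\end{equation}

\begin{lemma}\label{model}
Let $T=\max_{i<j}E_{ij}/(V_iV_j)$. Then $\Theta(L)\asymp L/x_0^2\asymp L^{2/\beta-1}$, and for
some constant $K$, whp $|T/\Theta(L)-1|\le K\log L/L$.
\end{lemma}

\begin{proof}
By~\eqref{I}, $X(y)\asymp y^{1-1/\beta}$. This gives the order of $\Theta=\Theta(L)$ and shows
that a maximiser satisfies $y_1,y_2\ge cL$. Put $\e=K\log L/L$.

Whp all $V_i$ exceed $x_0$. Assign such a weight to the class $y=\min(\lceil I(V_i)\rceil,L)$.
Then $V_i\ge X(y)$, and the class $y$ has probability at most $Ce^{-y}$. For any two classes,
\[
(1+\e)\Theta X(y_1)X(y_2)\ge2L-y_1-y_2+\e\Theta x_0^2 .
\]
So the expected number of such pairs with $E_{ij}>(1+\e)\Theta V_iV_j$ is at most
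$CL^2e^{-c\e L}$. This tends to zero if $K$ is large.

Conversely, let $(y_1,y_2)$ be a maximiser and put $y_i'=y_i-2\log L$. By
Proposition~\ref{tail}, whp at least $Lne^{-y_1}$ indices $i\le n/2$ have $V_i\le X(y_1')$, and
at least $Lne^{-y_2}$ indices $j>n/2$ have $V_j\le X(y_2')$. For large $K$,
\[
(1-\e)\Theta X(y_1')X(y_2')\le2L-y_1-y_2 .
\]
Each of these pairs thus has $E_{ij}>(1-\e)\Theta V_iV_j$ with probability at least
$n^{-2}e^{y_1+y_2}$, independently of the others. All of them fail with probability at most
$e^{-L^2}$.
\end{proof}

\section{Thin vertices}\label{s_thin}

Fix $k$ such that $s=s_k$ lies in $[\Theta(L)/(2a),\,2a\Theta(L)]$. Put $x^*=C_0x_0$, where the
constant $C_0\ge2$ is so large that $sx_0x^*\ge4L$. Let
\[
r_0=\lceil B\log_2L\rceil,\qquad r=2r_0,\qquad z^*=x^*a^r .
\]

Explore from a vertex $u$ until all vertices at distance $r$ are found, but stop early if the
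number of open half-edges exceeds $z^*$. In that case $u$ is \emph{fat}. If $u$ is not fat and
there is no collision, $u$ is \emph{thin}. We then denote its set of open half-edges by $A_u$ and
its weight by $U_u=a^{-r}|A_u|$. Two thin vertices are \emph{close} if their explorations share a
vertex.

In $\TT$, put $U=a^{-r}\ZZ_r$ and $F(x)=\P\{U\le x\}$. For an individual $w$ of generation $|w|$,
let $W_w^{(i)}$ be $a^{-i}$ times the number of its descendants $i$ generations later.

If $Y_1,\dots,Y_j$ are independent copies of $W$, or of some $W^{(i)}$, and $j\ge L^B$, then
\begin{equation}\label{conc}
\P\Big\{\sum Y_i<(1-L^{-3})j\Big\}\le e^{-L^2},\qquad
\P\Big\{\sum Y_i>(1+L^{-3})j\Big\}\le L^{-1}.
\end{equation}
The first bound is Hoeffding's inequality after truncation at $L^b$. The second follows from the
von Bahr--Esseen inequality. Since $\ZZ_r\ge L^B$, we obtain
\[
\P\{V\le(1-L^{-3})x\}-e^{-L^2}\le F(x)\le(1-L^{-1})^{-1}\,\P\{V\le(1+L^{-3})x\}.
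\]
By~\eqref{reg}, uniformly in $x\in[x_0/2,2x^*]$,
\begin{equation}\label{FV}
F(x)=(1+o(1))\,\P\{V\le x\}.
\end{equation}

Put $i(w)=\max(r+1-|w|,r_0)$. Let $N(x)$ be the number of individuals $w$ with
$1\le|w|\le2r$ and
\[
W_w^{(i(w))}\le x',\qquad\text{where}\quad x'=\frac{(1+2L^{-3})x}{a+1}.
\]

\begin{lemma}\label{bad}
Uniformly in $x\in[x_0,x^*]$:

(a) $\P\{U\le x,\text{ a vertex at depth at most $r$ has a rare degree}\}\le n^{-c}F(x)$;

(b) $\E[N(x);U\le x]\le n^{-c}F(x)$.
\end{lemma}

\begin{proof}
(a) If $U\le x^*$, there are at most $z^*$ vertices up to depth $r$, and their degrees are at most
$z^*+1$. Reduce one rare degree to $\delta$ by deleting the last subtrees of its vertex. This
does not increase $U$. The preimages of a given tree have total probability at most
$L^{O(1)}n^{-1/2}$ times that of the tree itself.

(b) Let $t=t(x)$, $t'=\e t$ and $t_j=ta^{1-j}$, where $\e$ is a small constant. We claim that for
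$1\le j\le2r$,
\begin{equation}\label{spine}
\E\sum_{|w|=j}\exp\big\{-tU-t'W_w^{(i(w))}\big\}\le Ca^j\,\Phi(t)\,\frac{\phi(t+t')}{\phi(t)}.
\end{equation}

First let $j\le r_0+1$, so that $w$ contributes $a^{1-j}W_w^{(i(w))}$ to $U$. By Jensen's
inequality, the Laplace transform of each $W^{(i)}$ is at most $\phi$. Decomposing along the
ancestral line of $w$, we bound the left-hand side of~\eqref{spine} by
\[
h'(\phi(t))\prod_{i=1}^{j-1}f'(\phi(t_{i+1}))\cdot\phi(t_j+t').
\]
For $y\in(0,1]$ we have $yf'(y)\le af(y)$ and $yh'(y)\le h(y)\E D$. By~\eqref{poinc} the product
then telescopes, giving the bound $Ca^j\Phi(t)\phi(t_j+t')/\phi(t_j)$. As $\phi$ is log-convex
and $t_j\le t$, this proves~\eqref{spine}.

If $j>r_0+1$, drop from $U$ the contribution of the ancestor of $w$ in generation $r_0+1$. The
same computation gives the bound $Ca^j\Phi(t)\phi(t')/\phi(t_{r_0+1})$. Here $t_{r_0+1}\le1/2$,
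so the denominator is at least $1/2$. Also $\phi(t')\le\phi(t+t')/\phi(t)$ by log-convexity. So
\eqref{spine} holds again.

By Chernoff's bound and~\eqref{spine},
\[
\E[N(x);U\le x]\le L^{O(1)}\cdot e^{tx}\Phi(t)\cdot e^{t'x'}\frac{\phi(t+t')}{\phi(t)}.
\]
The middle factor is at most $CL^{1/2}F(x)$, by Proposition~\ref{tail} and~\eqref{FV}. Since
$\psi'(t)=-x/(\mu+1)$, Lemma~\ref{bott} bounds the logarithm of the last factor by
\[
-\e tx\Big(\frac1{\mu+1}-\frac{1+o(1)}{a+1}\Big)+C\e^2L+o(1).
\]
As $a\ge\mu+c$ and $tx\asymp L$, this is at most $-cL$ for small $\e$.
\end{proof}

\begin{lemma}\label{local}
With probability $1-O(n^{-c})$, the following statements hold.

(a) Every vertex is thin or fat, and its exploration has at most one collision.

(b) The union of the explorations of two close thin vertices is a tree.

(c) If the first $r+1$ generations descending from a half-edge $w$ form a tree with
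$W_w^{(r+1)}\le x^*$, then $W_w^{(i)}\le(1+2L^{-3})W_w^{(r+1)}$ for $r_0\le i\le r+1$.
\end{lemma}

\begin{proof}
(a) A step without collision increases the number of open half-edges, and each step is a
collision with probability at most $L^{O(1)}/n$. So a given vertex has two collisions with
probability at most $L^{O(1)}/n^2$.

Suppose that $u$ has one collision and is not fat. Since $d_u\ge3$, some branch of $u$ is
unaffected by the collision, and it has $W^{(r)}\le x^*$. By Chernoff's bound, Jensen's
inequality and Lemma~\ref{bott}, a given branch has this property with probability at most
$n^{-c}$. Reveal this branch first. The rest of the exploration then has a collision with
probability at most $L^{O(1)}/n$. Now sum over all half-edges.

(b) The expected number of thin vertices $u$ is at most $n^{1-c}$. Given the exploration of $u$,
the expected number of paths of length at most $2r$ that start at $u$, follow this exploration
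and then continue through untouched vertices, is $L^{O(1)}$. Reveal such a path, leading to a
close thin vertex $u'$, and then the exploration of $u'$. All vertices involved have degree at
most $z^*+1$, so a collision has probability at most $L^{O(1)}/n$.

(c) This follows from (P) and the first bound in~\eqref{conc}.
\end{proof}

\section{Proofs of the main theorems}\label{s_pro}

We keep the notation of Section~\ref{s_thin}, and call a pair of vertices \emph{far} if their
distance, possibly infinite, exceeds $k$. We compare the graph with an \emph{independent model}.
In this model the vertices have independent weights $U_i$ distributed as $U$, and given the
weights each pair is far independently with probability $e^{-sU_iU_j}$.

For fixed $\omega>0$, define $x_\omega$ by $n\P\{V\le x_\omega\}=\omega$. Then
$x_0\le x_\omega=(1+o(1))x_0$ for large $n$. Put $\II=(x_\omega,x^*]$ and
\[
g(x)=n\,\E\big[e^{-sxU};U\in\II\big],\qquad
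\Lambda=\Lambda_\omega=\frac n2\,\E\big[g(U);U\in\II\big].
\]

By~\eqref{reg} and~\eqref{FV}, the interval $(x_\omega,(1+C/L)x_\omega]$ has $F$-measure at least
$\omega/n$. On this interval $g\ge cg(x_\omega)$, because $sx_\omega x^*=O(L)$. Hence, with $C$
independent of $\omega$,
\begin{equation}\label{key}
\omega\,g(x_\omega)\le C\Lambda .
\end{equation}
This is the step that needs the exact form of Proposition~\ref{tail}.

Suppose that a measure $\sigma$ satisfies $\sigma([0,x])\le n^{-c}F(x)$ on $[x_\omega,x^*]$.
Since $g$ is decreasing, integration by parts and~\eqref{key} give
\begin{equation}\label{parts}
n\int_\II g\,d\sigma\le n^{1-c}\Big(F(x_\omega)g(x_\omega)+\int_\II g\,dF\Big)
\le Cn^{-c}\Lambda .
\end{equation}

Select each pair of vertices independently with probability $\vartheta=\vartheta_n\in(0,1]$. A
pair is \emph{counted} if it is selected and far, and both its vertices are thin with weights in
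$\II$. Let $Y$ be the number of counted pairs, and let $\hat Y$ be the corresponding number in
the independent model.

\begin{lemma}\label{isol}
Suppose that $\vartheta\Lambda$ is bounded. Let $\mathcal E$ be the event that no two distinct
vertices belonging to counted pairs are close. Then $\Q(\mathcal E^c)=O(n^{-c})$.
\end{lemma}

\begin{proof}
Work on the event of Lemma~\ref{local}, and let $u\ne u'$ be such close vertices. Let $S$ be the
contribution to $U_u$ of the branches of $u$ that do not lead towards $u'$. Define $S'$
symmetrically, and assume that $S'\le S$.

Root the union of the two explorations at $u$. Let $w_1$ and $w_2$ be the first and the last
individuals on the way to $u'$. Then $S=U_u-W^{(r)}_{w_1}$ and $S'=aW^{(r+1)}_{w_2}$, so
\[
W^{(r)}_{w_1}+aW^{(r+1)}_{w_2}\le U_u .
\]
One of these two variables is therefore at most $U_u/(a+1)$. By Lemma~\ref{local}(c), some
$w\in\{w_1,w_2\}$ is counted by $N(U_u)$.

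Let $\{u,v\}$ be a counted pair. Reveal the exploration of $u$, the path to $w$, the first $i(w)$
generations descending from $w$, and the exploration of $v$. The last is disjoint from the rest,
since $u$ and $v$ are far. Revealing the path and the descendants of $w$ pairs at most
$1+x^*a^{r_0}\le L^{-3}|A_u|$ elements of $A_u$. Apply Lemma~\ref{upper} to the rest of $A_u$ and
to $A_v$, with length $k-2r$. It bounds the conditional probability that $u$ and $v$ are far and
$\Sim$ holds by $Ce^{-sU_uU_v}$.

By (P), we obtain
\[
\Q(\mathcal E^c)\le Cn^{-c}+C\vartheta n\int_\II g\,d\sigma,\qquad
\sigma(dx)=\E[N(U);U\in dx].
\]
Since $N(x)$ is increasing in $x$, Lemma~\ref{bad}(b) allows us to apply~\eqref{parts}.
\end{proof}

\begin{prop}\label{compare}
If $\vartheta\Lambda$ is bounded, then $\Q\{Y=0\}-\P\{\hat Y=0\}\to0$.
\end{prop}

\begin{proof}
For a graph $H$ with $v$ vertices, $m$ edges and no isolated vertex, put
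\[
w(H)=n^v\vartheta^m\,\E\Big[\prod_{i\le v}\mathbf 1\{U_i\in\II\}
\prod_{ij\in H}e^{-sU_iU_j}\Big].
\]
Then $\E\binom{\hat Y}m=(1+o(1))\sum_Hw(H)/|\mathrm{Aut}\,H|$, where the sum is over the
isomorphism classes of such graphs with $m$ edges.

If $H$ is connected, integrate out the leaves of a spanning tree one at a time. By~\eqref{key},
\[
w(H)\le2\vartheta\Lambda\,\big(\vartheta g(x_\omega)\big)^{v-2}\le C^v .
\]
Every edge outside the spanning tree contributes a further factor $e^{-sx_0^2}\le n^{-c}$. There
are at most $C^m$ unlabelled forests with $m$ edges and no isolated vertex. Hence
\begin{equation}\label{mom}
\limsup_n\E\binom{\hat Y}m\le C^m .
\end{equation}

Let $Y_m$ be the number of sets of $m$ counted pairs in which no two distinct vertices are close.
Condition on disjoint thin explorations of vertices $u_1,\dots,u_v$ with weights in $\II$. Apply
Section~\ref{s_path} to the sets $A_{u_i}$ and the graph $H$, with $k_{ij}=k-2r$. Then
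$\lambda=\sum_{ij\in H}sU_{u_i}U_{u_j}=O(L)$.

If all pairs in $H$ are far, then $\NN$ holds. Conversely, on $\NN\cap\NN'$ they are all far,
because a path containing two fresh paths is longer than $\frac43\log_an>k$. By
Lemmas~\ref{upper} and~\ref{lower}, the conditional probability that they are all far and $\Sim$
holds is $(1+o(1))\P(\Sim)e^{-\lambda}$.

By Lemma~\ref{bad}(a) and~\eqref{parts}, trees with a rare degree contribute $O(n^{-c})$ to
$w(H)$. To see this, integrate out leaves as above, keeping until the end an edge at the vertex
in question. So (P) gives
\begin{equation}\label{sep}
\E_\Q Y_m=\E\binom{\hat Y}m+o(1).
\end{equation}

It remains to deal with close vertices. Two close thin vertices are joined by a path of length at
most $2r$ on which all degrees are at most $z^*+1$. So each thin vertex is close to at most
$N_0=(z^*+2)^{2r+1}=n^{o(1)}$ others.

Mark the vertices independently with probability $\epsilon=1/(4N_0)$. Retain a marked vertex if no
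vertex close to it is marked. Each counted pair has both vertices retained with probability at
least $\epsilon^2/2$. The number $Y'$ of such pairs satisfies $\binom{Y'}j\le Y_j$ for every $j$.
Averaging over the marks and using Jensen's inequality gives
\[
(\epsilon^2Y/2)^j\le C_j(1+Y_j).
\]
Hence $\E_\Q Y^j\le n^{o(1)}$ for every $j$.

On $\mathcal E$ we have $Y_m=\binom Ym$, and always $Y_m\le Y^m$. By the Cauchy--Schwarz
inequality and Lemma~\ref{isol}, $\E_\Q[Y_m;\mathcal E^c]\to0$. So, by~\eqref{sep}, all binomial
moments of $Y\mathbf 1_{\mathcal E}$ and $\hat Y$ differ by $o(1)$. By~\eqref{mom}, every
subsequential limit law of $\hat Y$ has an exponential moment and is determined by its moments.
Since $\Q(\mathcal E)\to1$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Let $P_n$ be the $\Q$-probability that the graph has no far pair, and let $\hat P_n$ be the same
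probability in the independent model. We first show that $P_n-\hat P_n\to0$. Fix a small $\omega$
and pass to a subsequence along which $\Lambda_\omega$ is bounded or tends to infinity.

If $\Lambda_\omega$ is bounded, take $\vartheta=1$. By (P) and~\eqref{FV}, some thin vertex has
weight at most $x_\omega$ with probability at most $C\omega+o(1)$. Suppose that there is no such
vertex and that Lemma~\ref{local}(a) holds. Then a far pair that is not counted has a fat vertex.
For such a pair, Lemma~\ref{upper} applies with $\lambda\ge sx_0x^*\ge4L$, so whp there is none.
Thus $|P_n-\Q\{Y=0\}|\le C\omega+o(1)$. The same holds in the independent model, and
Proposition~\ref{compare} gives
\[
\limsup_n|P_n-\hat P_n|\le C\omega .
\]

Now suppose that $\Lambda_\omega\to\infty$, and fix a large $\omega'$. Write $g_\omega$ and
$g_{\omega'}$ for the two versions of $g$. By~\eqref{reg}, $x_{\omega'}=(1+O(1/L))x_\omega$. So,
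with constants depending on $\omega$ and $\omega'$, \eqref{key} gives
\[
\Lambda_\omega\le\Lambda_{\omega'}+Cg_\omega(x_\omega)
\le\Lambda_{\omega'}+Cg_{\omega'}(x_{\omega'})+o(1)\le C\Lambda_{\omega'}+o(1).
\]
Hence $\Lambda_{\omega'}\to\infty$. Use the cutoff $\omega'$ and take
$\vartheta=\omega'/\Lambda_{\omega'}$. Then $\E\hat Y\to\omega'$ and, by~\eqref{key},
\[
\operatorname{Var}\hat Y\le\E\hat Y+2\vartheta^2\Lambda_{\omega'}\,g_{\omega'}(x_{\omega'})
\le C\omega',
\]
with $C$ independent of $\omega'$. By Chebyshev's inequality and Proposition~\ref{compare}, both
$P_n$ and $\hat P_n$ are at most $C/\omega'+o(1)$. As $\omega$ and $\omega'$ are arbitrary,
$P_n-\hat P_n\to0$.

Next, couple each $U_i$ with $V_i$ through their quantiles. Whp all $V_i$ exceed $x_0$.
By~\eqref{reg} and~\eqref{FV}, $U_i=(1+o(1/L))V_i$ whenever $V_i\in[x_0,x^*]$, and
$U_i\ge(1-o(1))x^*$ whenever $V_i>x^*$. Pairs containing a vertex of the second kind contribute
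$o(1)$ to both $\sum e^{-sU_iU_j}$ and $\sum e^{-sV_iV_j}$. For all other pairs,
\[
e^{-sU_iU_j}=(1+o(1))e^{-sV_iV_j}\le n^{-c}
\]
uniformly. Therefore
\[
\hat P_n=\E\prod_{i<j}\big(1-e^{-sV_iV_j}\big)+o(1)=\P\{T\le s_k\}+o(1).
\]

We have shown that $P_n=\P\{T\le s_k\}+o(1)$ for each of the boundedly many $k$ with
$s_k\in[\Theta(L)/(2a),2a\Theta(L)]$. By Lemma~\ref{model}, this probability tends to zero for the
smallest such $k$ and to one for the largest. In particular, $G$ is connected whp, so
$P_n=\Q\{\diam G\le k\}+o(1)$. Since $T\le s_k$ is equivalent to
$\max_{i<j}R(E_{ij},V_iV_j)\le k$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
The maximum in Theorem~\ref{main1} equals $\lceil\log_a((a-1)\ell T)\rceil$. So the first claim
follows from Lemma~\ref{model}.

By~\eqref{I}, $X(\mu y)=(\mu/a)X(y)$, and hence $\Theta(\mu y)=(a^2/\mu)\Theta(y)$. Consequently,
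\[
\log_a\Theta(y)-\Big[\frac2{\log\mu}-\frac1{\log a}\Big]\log y
\]
is a function of $\log_\mu y$ with period one. It is bounded uniformly in $n$, because
$\Theta(y)\asymp y^{2/\beta-1}$. Adding $\log_a((a-1)\E D)$ to it gives $M$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ARY} L.~Addario-Berry, B.~Reed and C.~Yap.
Diameters and mixing times for giant components of random graphs with given degrees.
arXiv:2605.16511 (2026).

\bibitem{AN} K.~B.~Athreya and P.~E.~Ney. \emph{Branching Processes}. Springer, 1972.

\bibitem{vBE} B.~von Bahr and C.-G.~Esseen.
Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$.
\emph{Ann. Math. Statist.} 36 (1965).

\bibitem{BGMS} N.~Berestycki, N.~Gantert, P.~M\"orters and N.~Sidorova.
Galton--Watson trees with vanishing martingale limit. \emph{J. Stat. Phys.} 155 (2014).

\bibitem{BB} J.~D.~Biggins and N.~H.~Bingham.
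Large deviations in the supercritical branching process. \emph{Adv. Appl. Probab.} 25 (1993).

\bibitem{BF} B.~Bollob\'as and W.~Fernandez de la Vega.
The diameter of random regular graphs. \emph{Combinatorica} 2 (1982).

\bibitem{CGH} F.~Caravenna, A.~Garavaglia and R.~van der Hofstad.
Diameter in ultra-small scale-free random graphs.
\emph{Random Structures Algorithms} 54 (2019).

\bibitem{Du} S.~Dubuc.
La densit\'e de la loi-limite d'un processus en cascade expansif.
\emph{Z. Wahrsch. Verw. Gebiete} 19 (1971).

\bibitem{ES} P.~Erd\H os and J.~Spencer.
Lopsided Lov\'asz local lemma and Latin transversals. \emph{Discrete Appl. Math.} 30 (1991).

\bibitem{FR} D.~Fernholz and V.~Ramachandran.
The diameter of sparse random graphs. \emph{Random Structures Algorithms} 31 (2007).

\bibitem{FW} K.~Fleischmann and V.~Wachtel.
On the left tail asymptotics for the limit law of supercritical Galton--Watson processes in the
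B\"ottcher case. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 45 (2009).

\bibitem{HHM} R.~van der Hofstad, G.~Hooghiemstra and P.~Van Mieghem.
Distances in random graphs with finite variance degrees.
\emph{Random Structures Algorithms} 27 (2005).

\bibitem{Ja} S.~Janson.
The probability that a random multigraph is simple. \emph{Combin. Probab. Comput.} 18 (2009).

\bibitem{LS} L.~Lu and L.~Sz\'ekely.
A new asymptotic enumeration technique: the Lov\'asz Local Lemma. arXiv:0905.3983.

\bibitem{RW} O.~Riordan and N.~Wormald.
The diameter of sparse random graphs. \emph{Combin. Probab. Comput.} 19 (2010).

\bibitem{Si} N.~Sidorova.
Small deviations of a Galton--Watson process with immigration. arXiv preprint (2015).

\end{thebibliography}

\end{document}
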